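\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\qc}{\mathbf{q}_{\mathrm{corr}}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\one}{\mathbf{1}}
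\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\nrm}[1]{\|#1\|_2}
\newcommand{\mR}{m_{\mathrm{ReLU}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}

\title{Sharp Rates for Dithered One-Bit Compressed Sensing on Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform recovery of signals in a convex set $\T\subset\R^n$ from dithered one-bit measurements. For Gaussian measurement vectors, Gaussian noise, and a dither range that exceeds a constant multiple of the size of signals and noise, we determine the optimal error up to absolute constants. The result covers every compact convex set, every noise level and every fraction of adversarial bit flips. It involves a local Gaussian width, a local entropy, and the entropy of $\T$ at the scale of the noise. The upper bounds extend to subgaussian measurement vectors and integrable noise. For the ReLU program of Jung, Maly, Palzer and Stollenwerk we replace their two noise regimes by a single guarantee, which removes their logarithmic losses in the number of measurements and gains a polynomial factor under moderate noise. The new number of measurements is optimal for every convex set at accuracies above the noise level, and at all noise levels for Euclidean balls and compressible signals. We also obtain the exact order of the largest cell diameter in a Gaussian hyperplane tessellation of any convex set.
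\end{abstract}

\section{Introduction}

Compressed sensing recovers a structured vector $\x\in\R^n$ from a small number of linear measurements $\A\x\in\R^m$, see \cite{FR}. A digital device keeps only finitely many bits of each measurement, and in the extreme case only its sign \cite{BB}. Signs do not reveal the norm of $\x$, and for non-Gaussian matrices they may not reveal its direction either. Both defects are removed by adding a known random dither before quantization \cite{KSW,DM}. This leads to the model
\begin{equation}\label{eq:model}
q(\x)=\sign(\A\x+\ttau+\nnu),\qquad d_H(\qc,q(\x))\le\beta m .
\end{equation}
Here the dither $\ttau$ is uniform on $[-\la,\la]^m$, the vector $\nnu$ is unknown noise with entries of size $\sigma$, and the observed string $\qc\in\{-1,1\}^m$ may contain $\beta m$ adversarial bit flips. The signal belongs to a compact convex set $\T\subset RB_2^n$. We are interested in \emph{uniform} recovery: one draw of $(\A,\ttau,\nnu)$ has to work for all $\x\in\T$ and all admissible $\qc$.

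Jung, Maly, Palzer and Stollenwerk \cite{JMPS} analyzed the convex program
\begin{equation}\label{eq:P}\tag{$P$}
\min_{\z\in\T}\ \Loss(\z),\qquad \Loss(\z)=\frac1m\sum_{i=1}^m\big[-(\qc)_i(\inner{\ba_i}{\z}+\tau_i)\big]_+ ,
\end{equation}
where the $\ba_i$ are the rows of $\A$. To state their result and ours, put $K_r=(\T-\T)\cap rB_2^n$ and
\begin{equation}\label{eq:complexities}
D(r)=\frac{w_*(K_r)^2}{r^2},\qquad H(r)=\log\N(\T,r),\qquad h(r)=\log\N(K_{2r},r),
\end{equation}
with $w_*$ the Gaussian width and $\N$ the covering number. Let rows and noise be subgaussian, $\sigma=\|\nu\|_{L^2}$, and $\Lambda=\log(C\la/\rho)$. By \cite[Theorem 1]{JMPS}, the program \eqref{eq:P} has accuracy $\rho$ if $\la$ is large enough, $\beta\log(e/\beta)\lesssim\rho/\la$, and
\begin{equation}\label{eq:old}
m\gtrsim
\begin{cases}
(\la/\rho)\,\big(D(\rho)+H(c\rho/\sqrt\Lambda)\big)&\text{when }\sigma\le c\rho/\sqrt\Lambda,\\[2pt]
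(\la/\rho)^2\,\big(D(\rho)+H(c\rho/\Lambda)\big)&\text{otherwise.}
\end{cases}
\end{equation}
This bound jumps by a factor $\la/\rho$ when the noise crosses a threshold, and beyond the threshold it does not benefit from the noise being small. Our aim is to find the number of measurements that is actually needed.

\subsection{Contribution}

\textbf{(i)} We show in Theorem~\ref{thm:relu} that \eqref{eq:P} has accuracy $\rho$ once $m\gtrsim\mR(\rho)$, where
\begin{equation}\label{eq:mrelu}
\mR(\rho)=\frac{\la(\rho+\sigma)}{\rho^2}\big(D(\rho)+H(\rho+\sigma)\big).
\end{equation}
Compared with \eqref{eq:old}, the factors $\Lambda$ have disappeared, and in the second regime the requirement drops by a further factor of at least $\la/(\rho+\sigma)$.

\textbf{(ii)} We identify the sample complexity of the problem itself. It is given by
\begin{equation}\label{eq:mstar}
m_*(\rho)=\frac{\la}{\rho}D(\rho)+\frac{\la(\rho+\sigma)}{\rho^2}\big(h(\rho)+H(\rho+\sigma)\big).
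\end{equation}
An explicit decoder reaches accuracy $2\rho$ if $m\gtrsim m_*(\rho)$ and $\beta\lesssim\rho/\la$ (Theorem~\ref{thm:decoder}). In the Gaussian model, no decoder reaches accuracy $c\rho$ if $m\le cm_*(\rho)$ or $\beta\ge2\rho/\la$ (Theorem~\ref{thm:lower}). Both statements hold for every compact convex set. Together they determine the optimal error up to absolute constants (Corollary~\ref{cor:minimax}).

\subsection{Related Work (Upper Bounds)}

The first line of \eqref{eq:old} goes back to the tessellation bounds of Oymak and Recht \cite{OR} and of Dirksen and Mendelson \cite{DM}. Matsumoto and Mazumdar \cite{MM} showed that binary iterative hard thresholding attains the rate $\widetilde O(k/m)$ for $k$-sparse signals. Chen and Yuan \cite{CY} extended this to projected gradient descent for the loss $\Loss$ on star-shaped sets. Their work focuses on the noiseless case, where it gives $\widetilde O((k/m)^{1/3})$ for $k$-compressible signals, as does \cite{JMPS}. Like these papers, we control the subgradient of $\Loss$ uniformly. Uniform bounds for unknown link functions appear in \cite{ABC}. For a \emph{fixed} signal in undithered probit and logistic models, it is known that the error scales with the square root of a small noise level \cite{HM,KG,MM2}. Formula \eqref{eq:mrelu} exhibits this effect uniformly over a convex set.

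\subsection{Related Work (Lower Bounds)}

Counting cells gives the lower bound $k/m$ on the error for $k$-dimensional signal sets \cite{JLBB,CY}. Dirksen, Mendelson and Stollenwerk \cite{DMS} proved that $(\la/\rho)D(\rho)$ Gaussian hyperplanes are needed for a $\rho$-isometric binary \emph{embedding} of a symmetric convex body. This does not imply a lower bound for recovery. The closest result to ours is due to Chen, Mazumdar and Yuan \cite{CMY}. They find two indistinguishable signals in a Euclidean ball contained in the signal set, and obtain the lower bound $(\la k/(m\sqrt{\log m}))^{1/3}$ for compressible signals, with extensions to $\ell_q$-balls, matrices and bit flips. Their result allows subgaussian rows, and it matches the upper bounds up to logarithmic factors. For Gaussian rows we close this gap, treat all convex sets, and include noise. Local entropy is the classical measure of complexity for non-uniform minimax estimation, see \cite{YB} and, for convex constraints, \cite{Ney}. We are not aware of an earlier proof that uniform recovery also requires the global entropy term in \eqref{eq:mstar}.

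\subsection{A first intuition}

The following picture is heuristic. Let $s=\rho+\sigma$. At distance $\rho$ from $\x$, the expected loss has slope of order $\rho/\la$. A measurement contributes to the fluctuation of this slope only if its hyperplane passes within about $s$ of $\x$, which has probability about $s/\la$. Comparing mean and variance gives the factor $\la s/\rho^2$. Signals closer than $s$ share most of their relevant measurements, so uniformity should cost only $H(s)$.

Conversely, a segment of length $\rho$ meets about $m\rho/\la$ hyperplanes. If this number is small compared with $D(\rho)$, there is room in $\T$ to tilt the segment away from all of them. If it is small compared with $H(\rho)$, one of many translates of the segment is missed by chance. Under noise, there is one among $e^{H(s)}$ locations where the noise imitates a shift of the signal by $\rho$.

\subsection{Outline}

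Section~\ref{sec:main} states the results and evaluates them for two standard signal sets. Section~\ref{sec:proofs} proves them. Three geometric lemmas are proved in the Appendix.

\subsection{Notation}

\begin{enumerate}
\item We write $[m]=\{1,\dots,m\}$, $\sign(0)=1$, $[y]_+=\max\{y,0\}$, and $\clip_b(y)$ for the point of $[-b,b]$ nearest to $y$. The unnormalized Hamming distance is $d_H$.
\item $\T$ has at least two points and diameter $d_\T$. The unit ball of $\ell_p^n$ is $B_p^n$, and $B(\x,r)=\x+rB_2^n$.
\item $w_*(U)=\E\sup_{\bu\in U}|\inner{\bg}{\bu}|$, where $\bg$ is standard Gaussian.
\item $\N(U,r)$ is the least number of closed balls of radius $r$ that cover $U$. For compact convex $U$ their centers can be taken in $U$, and they then form a \emph{minimal $r$-net}. A set is \emph{$r$-separated} if its mutual distances exceed $r$. A maximal $r$-separated subset of $U$ has at least $\N(U,r)$ points.
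\item Constants $c,C>0$, including those implied by $\lesssim,\gtrsim,\sim$, depend only on the subgaussian parameter $L$ and may change from line to line. For Gaussian rows they are absolute.
\end{enumerate}

\section{Main Results}\label{sec:main}

Throughout, $\A,\ttau,\nnu$ are independent and satisfy the following assumptions.
\begin{itemize}
\item The rows $\ba_i$ are independent copies of a centered, isotropic, $L$-subgaussian vector $\ba$. That is, $\|\inner{\ba}{\bu}\|_{L^2}=\nrm{\bu}$ and $\|\inner{\ba}{\bu}\|_{L^p}\le L\sqrt p\,\nrm{\bu}$ for all $\bu$ and $p\ge1$.
\item The $\tau_i$ are independent and uniform on $[-\la,\la]$.
\item The $\nu_i$ are independent copies of a random variable $\nu$ with $\E|\nu|\le\sigma$.
\end{itemize}
We speak of the \emph{Gaussian model} if $\ba$ is standard Gaussian and $\nu\sim N(0,\sigma^2)$ with $\sigma\ge0$. Given an accuracy $\rho$, we always write $s=\rho+\sigma$. Accuracies $\rho\ge d_\T$ are trivial.

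\subsection{Recovery by the ReLU Program}

\begin{theorem}\label{thm:relu}
There are constants $c,C>0$ such that the following holds. Let $\T\subset RB_2^n$ be compact and convex, and let $0<\rho<d_\T$. Suppose that
\begin{equation}\label{eq:lambda}
\la\ge CR\sqrt{\log(es/\rho)},\qquad \E\big[|\nu|\one_{\{|\nu|>\la/2\}}\big]\le\rho/8,
\end{equation}
that $m\ge C\,\mR(\rho)$, and that $\beta\in[0,1]$ satisfies $\beta\sqrt{\log(e/\beta)}\le c\rho/\la$. Then, with probability at least $1-2\exp(-cm\rho^2/(\la s))$, for all $\x\in\T$ and all $\qc$ with $d_H(\qc,q(\x))\le\beta m$, every minimizer $\x^\#$ of \eqref{eq:P} satisfies $\nrm{\x-\x^\#}\le\rho$.
\end{theorem}

\paragraph{One regime} For $L$-subgaussian noise and $\sigma=\|\nu\|_{L^2}$, condition \eqref{eq:lambda} holds if $\la\gtrsim(R+\sigma)\sqrt{\log(es/\rho)}$. For $\sigma\le\rho$ this reads $\la\gtrsim R$. Hence Theorem~\ref{thm:relu} contains both parts of \cite[Theorem 1]{JMPS}, up to the values of the constants. It also tolerates more bit flips, and it allows noise that is heavy-tailed or not centered.

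\subsection{The Optimal Error}

A \emph{decoder} $\mathcal R$ is a measurable function of $(\A,\ttau,\qc)$, and possibly of an independent random seed, with values in $\R^n$. Its uniform error is the random variable
\[
\err(\mathcal R)=\sup\big\{\nrm{\mathcal R(\A,\ttau,\qc)-\x}\ :\ \x\in\T,\ d_H(\qc,q(\x))\le\beta m\big\}.
\]

\begin{theorem}\label{thm:decoder}
There are constants $c,C>0$ such that the following holds. Let $\T\subset RB_2^n$ be compact and convex, and let $0<\rho<d_\T$. If
\[
\la\ge C(R+\sigma),\qquad m\ge C\,m_*(\rho),\qquad \beta\le c\rho/\la,
\]
then the decoder \eqref{eq:decoder} below, which uses the law of $\nu$, has uniform error at most $2\rho$ with probability at least $1-2\exp(-cm\rho^2/(\la s))$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds. Let $\ba$ be standard Gaussian, let $\T$ be compact and convex, and let $\la>0$ and $0<\rho<d_\T$.
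\begin{enumerate}
\item[(i)] Let $\nu$ have any law. If $m\le c(\la/\rho)(D(\rho)+H(\rho))$, then with probability at least $3/4$ there are $\x,\z\in\T$ with $\nrm{\x-\z}\ge\rho/8$ and $q(\x)=q(\z)$.
\item[(ii)] Let $\nu\sim N(0,\sigma^2)$. If $m\le c\,m_*(\rho)$ or $\beta\ge2\rho/\la$, then every decoder satisfies $\err(\mathcal R)\ge c\rho$ with probability at least $3/4$.
\end{enumerate}
\end{theorem}

Let $e_*$ be the infimum of all $\eps>0$ for which some decoder has $\Pb(\err(\mathcal R)\le\eps)\ge1/2$, and put
\[
\rho_m=\inf\{\rho>0: m_*(\rho)\le m\}.
\]

\begin{corollary}\label{cor:minimax}
In the Gaussian model, let $\T\subset RB_2^n$ be compact and convex and $\la\ge C(R+\sigma)$. For all $m\ge1$ and $\beta\in[0,1]$,
\[
e_*\sim\min\{d_\T,\ \rho_m+\la\beta\}.
\]
\end{corollary}

\paragraph{Optimality of the ReLU program} Sudakov's inequality gives $h\lesssim D$, so $m_*\lesssim\mR$. The reverse inequality holds whenever
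\[
\sigma\lesssim\rho\qquad\text{or}\qquad D(\rho)\lesssim h(\rho)+H(s).
\]
In both cases the number of measurements in Theorem~\ref{thm:relu} cannot be improved by any decoder. The first case places no restriction on $\T$.

\paragraph{Cell diameters} Let $\sigma=0$, so that $m_*(\rho)\sim(\la/\rho)(D(\rho)+H(\rho))$. Every point in the cell of $\x$ minimizes \eqref{eq:P} for $\qc=q(\x)$. Therefore Theorems~\ref{thm:relu} and \ref{thm:lower}(i) show that, for $\la\ge CR$, the largest diameter of a cell cut from $\T$ by $m$ dithered Gaussian hyperplanes is of order $\min\{d_\T,\rho_m\}$ with probability at least $1/2$.

\paragraph{Euclidean balls} Let $\T$ be the unit ball of a $k$-dimensional subspace and $\rho\le1$. Volume estimates give $D(\rho)\sim h(\rho)\sim k$ and $k+H(s)\sim k\log(e+1/s)$. Hence
\[
m_*(\rho)\sim\mR(\rho)\sim\frac{\la(\rho+\sigma)}{\rho^2}\,k\log\Big(e+\frac1{\rho+\sigma}\Big).
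\]
For $\sigma=\beta=0$ and $m\ge\la k$ we get $e_*\sim\frac{\la k}{m}\log\frac{em}{\la k}$. So the counting bound $k/m$ is not attained by Gaussian hyperplanes, and the logarithm in the known upper bounds is necessary.

\paragraph{Sparse recovery} Let $\T=\sqrt kB_1^n\cap B_2^n$ with $1\le k\le n$. Let $\sqrt{k/n}\le\rho\le1$ and $l=k/\rho^2$. The standard estimates for the width \cite{PV} and entropy \cite{Sch} of $\ell_1$-balls give $D(\rho)+H(\rho)\lesssim l\log(en/l)$. The usual packing of $\lfloor l\rfloor$-sparse sign vectors gives $h(\rho)\gtrsim l\log(en/l)$. Hence, at every noise level,
\[
m_*(\rho)\sim\mR(\rho)\sim\frac{\la(\rho+\sigma)\,k}{\rho^4}\log\frac{en\rho^2}{k}.
\]
For $\sigma=\beta=0$ and $m\le m_0:=\la n^{3/2}/\sqrt k$, this yields
\[
e_*\sim\min\Big\{1,\Big(\frac{\la k}{m}\log\frac{em_0}{m}\Big)^{1/3}\Big\}.
\]

\paragraph{Limitations} The decoder of Theorem~\ref{thm:decoder} is not efficient. Our guarantee for \eqref{eq:P} loses a factor $\sqrt{\log(e/\beta)}$ in the corruption level and, under large noise, a factor $\sqrt{\log(es/\rho)}$ in the required dither range. We do not decide whether \eqref{eq:P} is optimal when $\sigma\gg\rho$ and $D(\rho)\gg h(\rho)+H(s)$. The lower bounds need Gaussian rows, and multi-bit quantization is not treated.

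\section{Proofs}\label{sec:proofs}

The proofs are organized as follows.
\begin{itemize}
\item \textbf{Tools.} Section~\ref{sec:tools} collects properties of $D,H,h$ and of the dither.
\item \textbf{Upper bounds.} Section~\ref{sec:deviation} proves one deviation inequality, from which Section~\ref{sec:upper} derives Theorems~\ref{thm:relu} and \ref{thm:decoder}.
\item \textbf{Lower bounds.} Section~\ref{sec:cells} constructs large cells, and Section~\ref{sec:noise} treats the noise.
\end{itemize}
We abbreviate $\zeta_i(\x)=\inner{\ba_i}{\x}+\tau_i$, and drop the index for a generic measurement.

\subsection{Tools}\label{sec:tools}

\begin{lemma}\label{lem:basic}
The functions $D,H,h$ are non-increasing. For $r>0$ and $0<\theta\le1$,
\[
D(\theta r)\le\theta^{-2}D(r),\qquad h(r)\lesssim D(r),\qquad H(r)\le H(2r)+h(r).
\]
If $r<d_\T$, then $D(r)\ge2/\pi$ and $h(r)\ge\log2$.
\end{lemma}

For $U\subset B_2^n$ put $\Gamma(U)=1+w_*(U)^2$. We use the following consequence of the majorizing measures theorem \cite{Tal}, see \cite[Theorem 3.2]{Dir}. If a random vector $Y$ satisfies $\|\inner{Y}{\bu}\|_{\psi_2}\le\kappa\nrm{\bu}$ for all $\bu$, then for $t\ge1$,
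\[
\Pb\Big(\sup_{\bu\in U}|\inner{Y}{\bu}|>C\kappa(w_*(U)+t)\Big)\le2e^{-t^2}.
\]
Let $Y_1,\dots,Y_k$ be independent and centered with $\|\inner{Y_i}{\bu}\|_{\psi_2}\lesssim\nrm{\bu}$. Their sum has $\kappa\lesssim\sqrt k$, so integrating the tail bound gives, for $\theta\ge0$,
\begin{equation}\label{eq:mgf}
\log\E\exp\Big(\theta\sup_{\bu\in U}\Big|\sum_{i\le k}\inner{Y_i}{\bu}\Big|\Big)\lesssim\Gamma(U)+\theta^2k .
\end{equation}
Summing over all choices of signs, we obtain for every fixed $S\subset[m]$
\begin{equation}\label{eq:mgfabs}
\log\E\exp\Big(\theta\sup_{\bu\in U}\sum_{i\in S}|\inner{\ba_i}{\bu}|\Big)\lesssim\Gamma(U)+(1+\theta^2)|S| .
\end{equation}

We need three elementary facts about the dither. First,
\begin{equation}\label{eq:cut}
\Pb\big(q(\x)_i\ne q(\z)_i\,\big|\,\ba_i,\nu_i\big)\le\frac{|\inner{\ba_i}{\x-\z}|}{2\la}.
\end{equation}
Second, $\E\sign(y+\tau)=\clip_\la(y)/\la$ for $y\in\R$. Third, for fixed $\x$, let $\eta_i=\eta_i(\x)\in[-\la,\la)$ be the residue of $\zeta_i(\x)+\nu_i$ modulo $2\la$. The $\eta_i$ are independent, uniform on $[-\la,\la)$, and \emph{independent of $\A$ and of the noise}. Since $|\eta_i|\le|\zeta_i(\x)+\nu_i|$, for every $b\in\R$,
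\begin{equation}\label{eq:eta}
\sign(\zeta_i(\x)+\nu_i+b)\ne\sign(\zeta_i(\x)+\nu_i)\quad\Longrightarrow\quad|\eta_i|\le|b| .
\end{equation}

\subsection{Technical Supplement for the Upper Bounds}\label{sec:deviation}

In this section $(\nu_i,\nu_i')$ are i.i.d.\ pairs, independent of $(\A,\ttau)$, with $\E|\nu|,\E|\nu'|\le\sigma$. The two coordinates may be dependent or equal. Fix $U\subset B_2^n$ and a $1$-Lipschitz function $\phi$ with $\phi(0)=0$. Define
\[
G(\x)(\bu)=\sum_{i=1}^m\Big(\sign(\zeta_i(\x)+\nu_i)\,\phi(\inner{\ba_i}{\bu})-\E\big[\sign(\zeta(\x)+\nu)\,\phi(\inner{\ba}{\bu})\big]\Big),
\]
and define $G'$ in the same way with $\nu'$ in place of $\nu$. We write $\|\cdot\|_U$ for the supremum norm on $U$. The first lemma controls one increment.

\begin{lemma}\label{lem:link}
Fix $\x,\z\in\R^n$, a number $r>0$ with $r\ge\nrm{\x-\z}+\E|\nu-\nu'|$, and $t\ge\Gamma(U)$. With probability at least $1-e^{-t}$,
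\[
\|G'(\z)-G(\x)\|_U\lesssim\sqrt{mrt/\la}+t .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:eta}, the difference $\Delta_i=\sign(\zeta_i(\z)+\nu_i')-\sign(\zeta_i(\x)+\nu_i)$ vanishes outside the event
\[
E_i=\big\{|\eta_i(\x)|\le|\inner{\ba_i}{\z-\x}|+|\nu_i-\nu_i'|+r\big\}.
\]
Put $p=\min\{1,r/\la\}$ and $X_i=2+|\inner{\ba_i}{\z-\x}|/r$. Then $p\le\Pb(E_i\mid\ba_i)\le pX_i$ and $\|X_i\|_{L^2}\le3$. Hence $\Pb(E_i)\le3r/\la$. Moreover, the law of $\ba_i$ given $E_i$ has density at most $X_i$ with respect to the law of $\ba_i$. By Cauchy--Schwarz,
\[
\E\big[|\inner{\ba_i}{\bu}|^k\,\big|\,E_i\big]\le3\|\inner{\ba}{\bu}\|_{L^{2k}}^k\qquad(k\ge1),
\]
so $\ba_i$ remains subgaussian given $E_i$.

Let $I$ be the set of $i$ for which $E_i$ occurs, and let $\eps_i$ be independent random signs. We apply symmetrization and then the contraction principle \cite[Lemma 6.3, Theorem 4.12]{LT}, the latter to the contractions $\frac12\Delta_i\phi$, $i\in I$. For $0\le\theta\le1$ this gives
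\begin{align*}
\E e^{\theta\|G'(\z)-G(\x)\|_U}
&\le\E\exp\Big(8\theta\sup_{\bu\in U}\Big|\sum_{i\in I}\eps_i\inner{\ba_i}{\bu}\Big|\Big)\\
&\le\E e^{C\Gamma(U)+C\theta^2|I|}\le e^{C\Gamma(U)+C'\theta^2mr/\la}.
\end{align*}
The second step is \eqref{eq:mgf} conditionally on $I$, and the third uses that $|I|$ is binomial. Now apply Markov's inequality with $\theta=\min\{1,\sqrt{\la t/(mr)}\}$.
\end{proof}

The second lemma controls all increments of small length at once. It avoids truncating $\inner{\ba_i}{\x-\x_0}$ at a fixed level, which is the source of the factor $\sqrt\Lambda$ in \eqref{eq:old}.

\begin{lemma}\label{lem:local}
Fix $\x_0\in\T$, $\delta>0$ and $t\ge\Gamma(U)+D(\delta)$. With probability at least $1-e^{-t}$,
\[
\sup_{\x\in\T\cap B(\x_0,\delta)}\|G(\x)-G(\x_0)\|_U\lesssim m\delta/\la+t .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, the centering terms contribute at most $m\delta/\la$. Let $\eta_i=\eta_i(\x_0)$ and $W=U\cup\delta^{-1}K_\delta$, so that $\Gamma(W)\lesssim t$. Given $\x$, put $\bv=(\x-\x_0)/\delta\in W$ and $S_\x=\{i:q(\x)_i\ne q(\x_0)_i\}$. For $i\in S_\x$ we have $|\eta_i|/\delta\le|\inner{\ba_i}{\bv}|$ by \eqref{eq:eta}. Therefore, for $\bu\in U$,
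\[
\sum_{i\in S_\x}|\phi(\inner{\ba_i}{\bu})|
\le\sum_{i\in S_\x}\Big(|\inner{\ba_i}{\bu}|+|\inner{\ba_i}{\bv}|-\frac{|\eta_i|}{\delta}\Big)\le X,
\]
where
\[
X=\max_{S\subset[m]}\Big(2\sup_{\y\in W}\sum_{i\in S}|\inner{\ba_i}{\y}|-\sum_{i\in S}\frac{|\eta_i|}{\delta}\Big).
\]
The $\eta_i$ are independent of $\A$, and $\E e^{-|\eta_i|/\delta}\le\delta/\la$. So \eqref{eq:mgfabs} gives
\[
\E e^X\le\sum_{S\subset[m]}e^{Ct+C|S|}(\delta/\la)^{|S|}\le\exp\big(Ct+e^Cm\delta/\la\big).
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:deviation}
Let $\eps\in(0,1)$. For every sufficiently small $c_0>0$, depending only on $\eps$ and $L$, the following holds. Let $\rho>0$ and $t=c_0m\rho^2/(\la s)$, and suppose that
\begin{equation}\label{eq:tcond}
\Gamma(U)+h(\rho)+H(s)+\frac{\rho}{s}D(\rho)\le t .
\end{equation}
Then, with probability at least $1-e^{-t}$, all $\x,\z\in\T$ with $\nrm{\x-\z}\le\rho$ satisfy
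\[
\|G'(\z)-G(\x)\|_U\le\eps m\rho/\la .
\]
\end{proposition}

\begin{proof}
Let $\gamma\in(0,1/2)$ be chosen below. Constants $C_\gamma,C'_\gamma$ may depend on $\gamma$. Put $r_j=2^{-j}s$, let $J$ be the first index with $r_J\le\gamma\rho$, and put $\delta=r_J>\gamma\rho/2$. Let $N_j$ be a minimal $r_j$-net of $\T$, and let $\pi_j\x\in N_j$ be a point nearest to $\x$.

Lemma~\ref{lem:basic} gives $H(r_j)\le H(s)+\sum_{i=1}^jh(r_i)$. If $r_i\ge\rho$, then $h(r_i)\le h(\rho)\le t$. The number of $i\le J$ with $r_i<\rho$ is bounded in terms of $\gamma$. For these,
\[
h(r_i)\lesssim D(\delta)\le4\gamma^{-2}D(\rho)\le4\gamma^{-2}(s/\rho)t .
\]
Hence, for a suitable $C_\gamma$, the numbers
\[
t_j=4(j+1)t+C_\gamma(s/\rho)\,t\,\one_{\{r_j<\rho\}},\qquad 0\le j\le J,
\]
satisfy $t_j\ge2H(r_j)+2(j+1)t$ and $t_J\ge\Gamma(U)+D(\delta)$. We apply
\begin{itemize}
\item Lemma~\ref{lem:link} with parameters $5s$ and $t_0$ to $G'(\z_0)-G(\x_0)$, for all $\x_0,\z_0\in N_0$ at distance at most $3s$;
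\item Lemma~\ref{lem:link} with parameters $3r_j$ and $t_j$ to the increments of $G$, and to those of $G'$, for all pairs in $N_{j-1}\times N_j$ at distance at most $3r_j$, where $1\le j\le J$;
\item Lemma~\ref{lem:local} with parameters $\delta$ and $t_J$ to $G$ and to $G'$, at all points of $N_J$.
\end{itemize}
Since $t\ge1$, the total failure probability is at most $e^{-2t}+4\sum_{j\ge1}e^{-2(j+1)t}\le e^{-t}$. On the complementary event, we telescope along $\x,\pi_J\x,\dots,\pi_0\x,\pi_0\z,\dots,\pi_J\z,\z$ and get
\[
\|G'(\z)-G(\x)\|_U\lesssim\frac{m\delta}{\la}+\sum_{j=0}^J\Big(\sqrt{mr_jt_j/\la}+t_j\Big).
\]
We have $r_jt_j\le4(j+1)2^{-j}st+C_\gamma st\,\one_{\{r_j<\rho\}}$, so $\sum_j\sqrt{r_jt_j}\le C'_\gamma\sqrt{st}$. Also $(J+1)^2\lesssim2^J\le2s/(\gamma\rho)$, so $\sum_jt_j\le C'_\gamma(s/\rho)t$. By the definition of $t$,
\[
\|G'(\z)-G(\x)\|_U\lesssim\big(\gamma+C'_\gamma(\sqrt{c_0}+c_0)\big)\frac{m\rho}{\la}.
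\]
Choose first $\gamma$ and then $c_0$ small enough.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:relu} and \ref{thm:decoder}}\label{sec:upper}

For $\x,\z\in\T$ let $\mathcal B$ be the event that $|\inner{\ba}{\x}|>\la/2$ or $|\inner{\ba}{\z}|>\la/2$.

\begin{proof}[Proof of Theorem \ref{thm:relu}]
Apply Proposition~\ref{prop:deviation} with $\nu'=0$, $\phi(y)=y$, $U=K_\rho/\rho$ and $\eps=1/8$. By Lemma~\ref{lem:basic}, the left side of \eqref{eq:tcond} is at most $C(D(\rho)+H(s))$. So \eqref{eq:tcond} follows from the assumption on $m$.

Let $\x,\z\in\T$ with $\nrm{\x-\z}=\rho$, and put $\bu=(\z-\x)/\rho\in U$. We first bound
\begin{align*}
\mu&:=\la\,\E\big[(\sign\zeta(\z)-\sign(\zeta(\x)+\nu))\inner{\ba}{\bu}\big]\\
&=\E\big[(\clip_\la(\inner{\ba}{\z})-\clip_\la(\inner{\ba}{\x}+\nu))\inner{\ba}{\bu}\big].
\end{align*}
Without clipping this would equal $\rho$, because $\ba$ is isotropic, centered and independent of $\nu$. The function $y-\clip_\la(y)$ is $1$-Lipschitz and vanishes on $[-\la,\la]$. Therefore
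\begin{align*}
|\mu-\rho|&\le\E\Big[\big(\rho|\inner{\ba}{\bu}|+|\nu|\big)|\inner{\ba}{\bu}|\big(\one_{\mathcal B}+\one_{\{|\nu|>\la/2\}}\big)\Big]\\
&\le Cs\,e^{-c\la^2/R^2}+(1+2\rho/\la)\,\E\big[|\nu|\one_{\{|\nu|>\la/2\}}\big]\le\rho/2 ,
\end{align*}
by \eqref{eq:lambda} and $\rho<2R\le\la/2$.

Next, let $X$ be the supremum of $\sum_{i\in S}|\inner{\ba_i}{\bv}|$ over $\bv\in U$ and $|S|=\lfloor\beta m\rfloor$. If $\beta m<1$, then $X=0$. Otherwise there are at most $(e/\beta)^{\beta m}$ such sets $S$. By \eqref{eq:mgfabs} with $\theta=\sqrt{\log(e/\beta)}$ and Markov's inequality, with probability at least $1-e^{-t}$,
\[
X\le C\big(\beta m\sqrt{\log(e/\beta)}+t\big)\le\frac{m\rho}{16\la},
\]
provided that $c$ and $c_0$ are small. On the intersection of the two events, all $\x,\z,\bu$ as above and all admissible $\qc$ satisfy
\begin{equation}\label{eq:slope}
\sum_{i=1}^m\big(\sign\zeta_i(\z)-(\qc)_i\big)\inner{\ba_i}{\bu}\ge\Big(\frac12-\frac18\Big)\frac{m\rho}{\la}-2X>0 .
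\end{equation}

For $\xi=\pm1$ we have $[-\xi y]_+=(|y|-\xi y)/2$. Hence $\frac1{2m}\sum_i(\sign\zeta_i(\z)-(\qc)_i)\ba_i$ is a subgradient of $\Loss$ at $\z$. Suppose that $\nrm{\x^\#-\x}>\rho$, and let $\z\in\T$ be the point of the segment $[\x,\x^\#]$ at distance $\rho$ from $\x$. Then $\x^\#-\z$ is a positive multiple of $\bu$, so \eqref{eq:slope} gives $\Loss(\x^\#)>\Loss(\z)$. This contradicts minimality.
\end{proof}

The second decoder is a minimum distance estimator in the spirit of \cite{Yat}. It compares the observed bits with simulated ones through finitely many bounded tests. Let $U$ consist of the normalized non-zero points of a minimal $\rho$-net of $K_{2\rho}$. Let $\phi=\clip_b$ for a constant $b=b(L)$, let $N$ be a minimal $\rho/4$-net of $\T$, and let $\nnu'$ be an independent copy of $\nnu$ drawn by the decoder. The decoder returns a minimizer over $\z\in N$ of
\begin{equation}\label{eq:decoder}
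F(\z)=\max_{\bu\in U}\Big|\frac\la m\sum_{i=1}^m\big(\sign(\zeta_i(\z)+\nu_i')-(\qc)_i\big)\phi(\inner{\ba_i}{\bu})\Big| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decoder}]
Since $|U|\le e^{h(\rho)}$ and $h(\rho)\ge\log2$, we have $\Gamma(U)\lesssim h(\rho)$. So \eqref{eq:tcond} follows from $m\ge Cm_*(\rho)$. Apply Proposition~\ref{prop:deviation} with $\eps=1/16$ to the pairs $(\nu,\nu')$ and $(\nu',\nu')$. Any segment $[\x,\z]\subset\T$ splits into at most $1+\nrm{\x-\z}/\rho$ pieces of length at most $\rho$. Using the first pair on the first piece and the second pair on the others, we get
\[
\frac\la m\|G'(\z)-G(\x)\|_U\le\frac{\rho+\nrm{\x-\z}}{16}\qquad\text{for all }\x,\z\in\T .
\]
The bit flips change $F$ by at most $2b\la\beta\le\rho/16$. Since $\nu'$ and $\nu$ have the same law, it follows that
\begin{equation}\label{eq:Fmu}
\Big|F(\z)-\max_{\bu\in U}|\mu(\bu)|\Big|\le\frac\rho8+\frac{\nrm{\x-\z}}{16},
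\end{equation}
where
\[
\mu(\bu)=\E\big[(\clip_\la(\inner{\ba}{\z}+\nu)-\clip_\la(\inner{\ba}{\x}+\nu))\,\phi(\inner{\ba}{\bu})\big].
\]
By Cauchy--Schwarz, $|\mu(\bu)|\le\nrm{\x-\z}$. So a point $\z\in N$ nearest to $\x$ has $F(\z)<\rho/2$.

Now let $\nrm{\x-\z}\ge2\rho$ and $\bv=(\z-\x)/\nrm{\z-\x}$. Then $2\rho\bv\in K_{2\rho}$ lies within $\rho$ of a net point, so some $\bu\in U$ has $\inner{\bu}{\bv}\ge\sqrt3/2$. Let $\mathcal C=\mathcal B\cup\{|\nu|>\la/2\}\cup\{|\inner{\ba}{\bu}|>b\}$. Outside $\mathcal C$, the integrand defining $\mu(\bu)$ equals $\inner{\ba}{\z-\x}\inner{\ba}{\bu}$. On $\mathcal C$ it lies between this value and zero. Hence
\[
\mu(\bu)\ge\nrm{\x-\z}\Big(\frac{\sqrt3}{2}-4L^2\,\Pb(\mathcal C)^{1/2}\Big),
\qquad
\Pb(\mathcal C)\le\frac{8R^2}{\la^2}+\frac{2\sigma}{\la}+\frac1{b^2}.
\]
For $b$ and $C$ large enough, $\mu(\bu)\ge\nrm{\x-\z}/2$. Then \eqref{eq:Fmu} gives $F(\z)\ge3\rho/4$, so $\z$ is not a minimizer.
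\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}(i)}\label{sec:cells}

From now on $\ba$ is standard Gaussian. We treat width and entropy separately. For the width we use Gordon's min-max theorem \cite{Gor}, in the form of \cite[Theorem 3(i)]{TOH}. Let $W\subset\R^n$ be compact and $\psi$ continuous on the unit sphere of $\R^m$. With independent standard Gaussian vectors $\bg\in\R^n$ and $\bg'\in\R^m$,
\begin{multline}\label{eq:gordon}
\Pb\Big(\min_{\nrm{\y}=1}\max_{\bu\in W}\big[\inner{\y}{\A\bu}+\psi(\y)\big]<0\Big)\\
\le2\,\Pb\Big(\min_{\nrm{\y}=1}\max_{\bu\in W}\big[\inner{\bg}{\bu}+\nrm{\bu}\inner{\bg'}{\y}+\psi(\y)\big]\le0\Big).
\end{multline}
For $\x_0\in\T$ put $V(\x_0)=(\T-\x_0)\cap2\rho B_2^n$ and $w(\x_0)=\E\sup_{\bv\in V(\x_0)}\inner{\bg}{\bv}$.

\begin{lemma}\label{lem:width}
Let $\rho<d_\T$, and suppose that $w(\x_0)^2\ge C\rho^2(1+m\rho/\la)$. With probability at least $3/4$, there is $\z\in\T$ with $\nrm{\z-\x_0}\ge\rho/8$ and $q(\z)=q(\x_0)$.
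\end{lemma}

\begin{proof}
Pick $\bv_0\in\T-\x_0$ of norm $\rho/2$, and put $W=\frac12\bv_0+\frac1{16}V(\x_0)$. By convexity $\x_0+W\subset\T$. All points of $W$ have norm in $[\rho/8,\rho]$, and $w:=\E\sup_{\bu\in W}\inner{\bg}{\bu}=w(\x_0)/16$.

Let $\eta_i=\eta_i(\x_0)$, which is almost surely non-zero. By \eqref{eq:eta}, it suffices to show that $\A W$ meets the box $\prod_i[-|\eta_i|/2,|\eta_i|/2]$. If it does not, the two compact convex sets are strictly separated. Then the event on the left of \eqref{eq:gordon} occurs with $\psi(\y)=\frac12\sum_i|y_i||\eta_i|$. As the $\eta_i$ are independent of $\A$, we may apply \eqref{eq:gordon} conditionally on them. The min-max on its right is at least
\[
\sup_{\bu\in W}\inner{\bg}{\bu}-X,\qquad X^2=\sum_{i=1}^m\big[\rho|g_i'|-|\eta_i|/2\big]_+^2 .
\]
Integrating over $\eta_i$ gives $\E X^2\le\frac{2m}{3\la}\rho^3\E|g_1'|^3\le2m\rho^3/\la$. The supremum has mean $w$ and variance at most $\rho^2$. By Chebyshev's inequality, the failure probability is at most
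\[
2\Big(\frac{4\rho^2}{w^2}+\frac{8m\rho^3}{\la w^2}\Big)\le\frac14 .\qedhere
\]
\end{proof}

For the entropy we add the hyperplanes one at a time and follow the number of uncut segments. This resembles Talagrand's treatment of the perceptron \cite{TalSG}. The danger is that one hyperplane cuts almost all remaining segments. It is controlled by a small-ball form of Sudakov's inequality.

\begin{lemma}\label{lem:smallball}
There are absolute constants $c_1,C_1>0$ such that, if $\x_1,\dots,\x_k$ have mutual distances at least $1$ and $u\ge0$, then
\[
\Pb\Big(\max_{j,j'}\inner{\bg}{\x_j-\x_{j'}}\le u\Big)\le k^{-c_1}e^{C_1u^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:entropy}
There are absolute constants $\kappa,C>0$ such that, if $\x_1,\dots,\x_N$ have mutual distances at least $r>0$ and $\nrm{\bv}=r$, then
\[
\Pb\big(q(\x_j)\ne q(\x_j+\bv)\text{ for all }j\in[N]\big)\le N^{-\kappa}e^{Cmr/\la}.
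\]
\end{lemma}

\begin{proof}
After rescaling signals, dither and noise, we may assume $r=1$. Say that measurement $i$ \emph{cuts} $j$ if $q(\x_j)_i\ne q(\x_j+\bv)_i$. If a measurement cuts $j$ and $j'$, then $|\inner{\ba}{\x_j-\x_{j'}}|\le|\inner{\ba}{\bv}|$. Fix a set $I$ of $k$ indices and put $\Omega=\max_{j,j'\in I}\inner{\ba}{\x_j-\x_{j'}}$. By \eqref{eq:cut}, Cauchy--Schwarz and Lemma~\ref{lem:smallball}, one measurement cuts all of $I$ with probability at most
\[
\frac1{2\la}\E\big[|\inner{\ba}{\bv}|\one_{\{\Omega\le|\inner{\ba}{\bv}|\}}\big]\le\frac1{2\la}\big(2e^{-u^2/2}+k^{-c_1}e^{C_1u^2}\big)^{1/2}.
\]
The choice $u^2=2c_1\log k/(2C_1+1)$ bounds this by $k^{-2\kappa}/\la$, with an absolute $\kappa\in(0,1]$.

Let $S\subset[N]$ be fixed and non-empty, and let $S'$ be the set of its elements that a new measurement does not cut. Put $Y=|S|/\max\{|S'|,1/2\}\in[1,2|S|]$. Suppose that $Y\ge2k$ for an integer $1\le k\le|S|$. Then $|S'|\le|S|/(2k)$, so a uniformly random $k$-subset of $S$ is entirely cut with probability at least $1/2$. Averaging over this subset gives
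\[
\Pb(Y\ge2k)\le2k^{-2\kappa}/\la .
\]
If $Y<2$, then $Y\le1+2f$, where the fraction $f$ of cut elements has $\E f\le1/(2\la)$. Splitting $\{Y\ge2\}$ into the ranges $2^{j+1}\le Y<2^{j+2}$, we obtain
\[
\E Y^\kappa\le1+\frac1\la+\frac2\la\sum_{j\ge0}2^{(j+2)\kappa}2^{-2j\kappa}\le1+\frac C\la .
\]
Now let $S_i$ be the set of indices cut by none of the first $i$ measurements, and put $\Psi_i=\max\{|S_i|,1/2\}^{-\kappa}$. Conditioning on the first $i-1$ measurements gives $\E\Psi_i\le(1+C/\la)\E\Psi_{i-1}$. Hence $\Pb(S_m=\emptyset)\le\E\Psi_m\le N^{-\kappa}e^{Cm/\la}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Put $\Sigma=D(\rho)+H(\rho)$, so that $m\rho/\la\le c\Sigma$. We choose first a large absolute constant $C_0$ and then $c$ small. Fix $\y,\y'\in\T$ at distance $\rho$.

\emph{Case 1: $\Sigma\le C_0$.} By \eqref{eq:cut}, $\Pb(q(\y)\ne q(\y'))\le m\rho/(2\la)\le1/4$.

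\emph{Case 2: $\Sigma>C_0$ and $H(\rho)\ge\Sigma/200$.} Let $\bp_1,\dots,\bp_N$ be a maximal $\rho$-separated subset of $\T$. Put $\x_j=(\bp_j+\y)/2$ and $\bv=(\y'-\y)/2$. Both $\x_j$ and $\x_j+\bv$ lie in $\T$. Lemma~\ref{lem:entropy} with $r=\rho/2$ bounds the failure probability by $\exp(-\kappa\Sigma/200+Cc\Sigma)\le1/4$.

\emph{Case 3: $\Sigma>C_0$ and $H(\rho)<\Sigma/200$.} As $\x_0$ ranges over a minimal $\rho$-net of $\T$, the sets $V(\x_0)-V(\x_0)$ cover $K_\rho$. The supremum of $\inner{\bg}{\cdot}$ over such a set has mean $2w(\x_0)$ and is $4\rho$-Lipschitz in $\bg$. Gaussian concentration gives
\[
\rho\sqrt{D(\rho)}\le2\max_{\x_0}w(\x_0)+4\rho\sqrt{2H(\rho)}.
\]
So some $\x_0$ has $w(\x_0)\ge\rho\sqrt\Sigma/4$, and Lemma~\ref{lem:width} applies.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower}(ii) and Corollary \ref{cor:minimax}}\label{sec:noise}

We will change the law of the noise so that many nearby signals produce identically distributed bits, and hide the location of this change among many distant candidates. The nearby signals come from the next lemma.

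\begin{lemma}\label{lem:packing}
There is an absolute constant $c_2>0$ such that, for $\rho<d_\T$, there are $\y_1,\dots,\y_M\in\T$ with mutual distances in $[c_2\rho,4\rho]$ and $\log M\ge\max\{h(\rho)/2,20\}$.
\end{lemma}

The cost of hiding the change is bounded by combining a second moment estimate with concentration, a device familiar from spin glass theory \cite{TalSG}.

\begin{lemma}\label{lem:free}
Let $\omega_1,\dots,\omega_m$ be i.i.d., and let $f_1,\dots,f_N$ be positive functions of $\omega_1$ with mean one. Suppose that, for some $\chi>0$ and $\kappa\in[0,1]$,
\[
\E f_j^{-1}\le1+\chi,\qquad\E f_j^2\le1+\chi,\qquad\E f_jf_{j'}\le1+\kappa\chi\quad(j\ne j').
\]
Put $\Theta=m\chi$ and $Z=\frac1N\sum_j\prod_{i\le m}f_j(\omega_i)$. Then
\[
-\E\log Z\le2\min\Big\{\Theta,\ \big(\kappa\Theta^2+\Theta e^\Theta/N\big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $Z^{(i)}$ be defined like $Z$ with the $i$-th factor omitted. Then $Y_i=Z/Z^{(i)}$ is a convex combination of the $f_j(\omega_i)$, with weights that do not depend on $\omega_i$. By Jensen's inequality, the mean of $Y_i+Y_i^{-1}-2$ over $\omega_i$ is at most $\chi$.

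Let $\E_i$ denote expectation given $\omega_1,\dots,\omega_i$, and put $b_i=\E_{i-1}\log Y_i$. Since $Z^{(i)}$ does not depend on $\omega_i$, the martingale differences of $\log Z$ are $d_i=\E_i\log Y_i-b_i$. For $\theta\in(0,1]$ and $y\in\R$, the power series shows that $e^{\theta y}\le1+\theta y+\theta^2(e^y+e^{-y}-2)$. Hence
\[
\E_{i-1}e^{\theta d_i}\le e^{-\theta b_i}\E_{i-1}Y_i^\theta\le e^{-\theta b_i}(1+\theta b_i+\theta^2\chi)\le e^{\theta^2\chi}.
\]
Thus $\Xi(\theta)=\log\E Z^\theta$ satisfies $\Xi(\theta)\le\theta\,\E\log Z+\theta^2\Theta$. On the other hand, $\Xi$ is convex with $\Xi(1)=0\le\Xi(2)$, so $\Xi(\theta)\ge-\Xi(2)$. It follows that
\[
-\E\log Z\le\Xi(2)/\theta+\theta\Theta .
\]
Expanding $Z^2$ gives $\Xi(2)\le\Theta$ and $\Xi(2)\le\log(e^{\kappa\Theta}+e^\Theta/N)\le\kappa\Theta+e^\Theta/N$. If $\Xi(2)=0$, then $Z=1$. Otherwise take $\theta=\sqrt{\Xi(2)/\Theta}$.
\end{proof}

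\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Suppose first that $\beta\ge2\rho/\la$, and fix $\x,\z\in\T$ at distance $\rho$. By \eqref{eq:cut} and Markov's inequality, $d_H(q(\x),q(\z))\le\beta m$ with probability at least $3/4$. In that case $q(\z)$ is admissible for both signals, and the error is at least $\rho/2$.

Now let $m\le c\,m_*(\rho)$. If $\sigma<16\rho$, or if the first term of \eqref{eq:mstar} is at least the second, then $m_*(\rho)\lesssim(\la/\rho)(D(\rho)+H(\rho))$, and part (i) gives error at least $\rho/16$. So we may assume that
\begin{equation}\label{eq:case}
\sigma\ge16\rho,\qquad\frac{m\rho^2}{\la\sigma}\le3c\,\big(h(\rho)+H(s)\big).
\end{equation}

\textbf{1) The signals.} Take $\y_1,\dots,\y_M$ from Lemma~\ref{lem:packing}. Put $\bar h=\log M$ and $l=\lfloor H(s)/(4\bar h)\rfloor$. If $l=0$, let $N=1$ and pick any $\bp_1\in\T$. If $l\ge1$, let $\bp_1,\dots,\bp_N$ be a maximal $2^ls$-separated subset of $\T$. In the latter case, Lemma~\ref{lem:basic} and $h(\rho)\le2\bar h$ give
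\begin{equation}\label{eq:N}
\log N\ge H(2^ls)\ge H(s)-l\,h(\rho)\ge H(s)/2 .
\end{equation}
Put $\x_j=(\bp_j+\y_1)/2$ and $\bv_k=(\y_k-\y_1)/2$. Then $\x_j+\bv_k\in\T$ and $\nrm{\bv_k}\le2\rho\le\sigma/8$. The $\x_j$ have mutual distances at least $2^{l-1}\sigma$, and the $\bv_k$ have mutual distances at least $c_2\rho/2$.

\textbf{2) The change of measure.} Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $\omega=(\ba,\tau,\nu)$ define
\[
f_{j,k}(\omega)=\frac{\Phi(\xi\,\zeta(\x_j)/\sigma)}{\Phi(\xi\,\zeta(\x_j+\bv_k)/\sigma)},\qquad\xi=\sign(\zeta(\x_j+\bv_k)+\nu).
\]
Given $(\ba,\tau)$, the denominator is the probability of the observed value of $\xi$. So $\E[f_{j,k}\mid\ba,\tau]=1$. Let $\Qb_{j,k}$ have density $\prod_if_{j,k}(\omega_i)$ with respect to $\Pb$. Then the law of $(\A,\ttau,q(\x_j+\bv_k))$ under $\Qb_{j,k}$ equals the law of $(\A,\ttau,q(\x_j))$ under $\Pb$. The seed of the decoder is unaffected.

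Let $\mathcal S$ be the event that the decoder recovers every $\x_j+\bv_k$ from its uncorrupted bits with error less than $c_2\rho/4$. For each $j$,
\[
\sum_k\Qb_{j,k}(\mathcal S)\le\sum_k\Pb\big(\nrm{\mathcal R(\A,\ttau,q(\x_j))-\x_j-\bv_k}<c_2\rho/4\big)\le1,
\]
because the events on the right are disjoint. So the mixture $\Qb=\frac1{NM}\sum_{j,k}\Qb_{j,k}$ has $\Qb(\mathcal S)\le1/M$. Put $Z_k=\frac1N\sum_j\prod_if_{j,k}(\omega_i)$. The data processing inequality and the concavity of the logarithm give
\begin{equation}\label{eq:fano}
\Pb(\mathcal S)\,\bar h-\log2\le\KL(\Pb\,\|\,\Qb)\le\max_k\,(-\E\log Z_k).
\end{equation}

\textbf{3) Moments.} Fix $k$ and drop it from the notation. For real $b$ and $\gamma$ we have $|\Phi(b+\gamma)-\Phi(b)|\le|\gamma|\varphi(b)e^{|b\gamma|}$ and $\Phi(b)\Phi(-b)\gtrsim\varphi(b)/(1+|b|)$. Together with $2|b\gamma|\le b^2/4+4\gamma^2$, this gives
\begin{equation}\label{eq:chi}
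\frac{(\Phi(b+\gamma)-\Phi(b))^2}{\Phi(b)\Phi(-b)}\lesssim\gamma^2e^{4\gamma^2}e^{-b^2/8}.
\end{equation}
Put $\gamma=\inner{\ba}{\bv}/\sigma$ and $b_j=\zeta(\x_j+\bv)/\sigma$. The left side of \eqref{eq:chi} equals $\E[(f_j-1)^2\mid\ba,\tau]$ at $(b_j,-\gamma)$, and it equals $\E[f_j^{-1}\mid\ba,\tau]-1$ at $(b_j-\gamma,\gamma)$. Since $\nrm{\bv}\le2\rho\le\sigma/8$, we have $\E\gamma^4e^{8\gamma^2}\lesssim\rho^4/\sigma^4$.

Given $\ba$, the variable $(b_j+b_{j'})/2$ has density at most $\sigma/(2\la)$, and $b_j-b_{j'}$ is fixed. We apply Cauchy--Schwarz in $\nu$, integrate over $\tau$, and apply Cauchy--Schwarz in $\ba$. For all $j,j'$, including $j=j'$, this yields
\begin{align*}
\E f_jf_{j'}-1&\lesssim\E\big[\gamma^2e^{4\gamma^2}e^{-(b_j^2+b_{j'}^2)/16}\big]
\lesssim\frac\sigma\la\,\E\big[\gamma^2e^{4\gamma^2}e^{-\inner{\ba}{\x_j-\x_{j'}}^2/(32\sigma^2)}\big]\\
&\lesssim\frac{\rho^2}{\la\sigma}\Big(1+\frac{\nrm{\x_j-\x_{j'}}^2}{8\sigma^2}\Big)^{-1/4}.
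\end{align*}
In the same way, $\E f_j^{-1}-1\lesssim\rho^2/(\la\sigma)$. So Lemma~\ref{lem:free} applies with $\chi=C\rho^2/(\la\sigma)$ and $\kappa=\min\{1,4\cdot2^{-l/2}\}$.

\textbf{4) Conclusion.} By \eqref{eq:case},
\[
\Theta=m\chi\le c'(\bar h+H(s))\le c'(4l+5)\bar h,
\]
where $c'$ is an absolute multiple of $c$. If $l=0$, Lemma~\ref{lem:free} gives $-\E\log Z_k\le10c'\bar h$. If $l\ge1$, then $\bar h\le H(s)$, so $\Theta\le H(s)/4$ for small $c$. By \eqref{eq:N}, $\Theta e^\Theta/N\le e^{2\Theta}/N\le1$. Hence
\[
-\E\log Z_k\le2\sqrt\kappa\,\Theta+2\le4c'(4l+5)2^{-l/4}\,\bar h+2\le Cc'\bar h+2 .
\]
In both cases \eqref{eq:fano} gives $\Pb(\mathcal S)\le Cc'+(2+\log2)/20\le1/4$ for small $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
By Lemma~\ref{lem:basic}, $\rho\,m_*(\rho)$ is non-increasing and $0<\rho_m<\infty$. Let $\rho=C'(\rho_m+\la\beta)$ with $C'$ large. Then $m_*(\rho)\le2m_*(2\rho_m)/C'\le2m/C'$. If $\rho<d_\T$, Theorem~\ref{thm:decoder} applies. Its failure probability is below $1/2$, because $m\rho^2/(\la s)\ge C'h(\rho)/2$ and $h(\rho)\ge\log2$. A constant decoder always has error at most $d_\T$. This proves the upper bound.

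For the lower bound, let $\rho=c'\min\{d_\T,\rho_m\}$ with $c'$ small. Then $m<m_*(\rho_m/2)\le2c'm_*(\rho)$, so Theorem~\ref{thm:lower}(ii) gives $e_*\gtrsim\min\{d_\T,\rho_m\}$. If $\beta>0$, the same theorem with $\rho=\frac12\min\{d_\T,\la\beta\}$ gives $e_*\gtrsim\min\{d_\T,\la\beta\}$.
\end{proof}

\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The set $\T-\T$ is convex and symmetric, so $K_r/r$ decreases with $r$, while $K_r$ increases. This gives the monotonicity of $D$ and $h$ and the bound on $D(\theta r)$. The monotonicity of $H$ is clear. Sudakov's inequality gives $h(r)\lesssim D(2r)\le D(r)$. For $\x\in\T$, the set $\T\cap B(\x,2r)\subset\x+K_{2r}$ is covered by $e^{h(r)}$ balls of radius $r$. Hence $H(r)\le H(2r)+h(r)$. If $r<d_\T$, then $K_r$ contains a vector of norm $r$, and $K_{2r}$ contains a segment of length greater than $2r$. This gives the last two claims.
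\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smallball}]
We may assume $k\ge2$ and $u>0$. Put $K=3\conv\{\x_j-\x_{j'}:j,j'\in[k]\}$, and work in its linear span, with unit ball $B$. The event in question is $\{\bg\in3uK^\circ\}$, where $K^\circ$ is the polar body. Write $\N(P,Q)$ for the least number of translates of $Q$ that cover $P$. By the Euclidean duality theorem of Artstein, Milman and Szarek \cite{AMS}, there are absolute constants $\alpha,c_1>0$ such that every symmetric convex body $K$ satisfies
\[
\N(B,\alpha K^\circ)\ge\N(K,B)^{c_1}.
\]
Our $K$ contains the $k$ points $3(\x_j-\x_1)$, so $\N(K,B)\ge k$. Hence there are at least $k^{c_1}$ points $\y_i\in B$ for which the sets $\y_i+\frac\alpha2K^\circ$ are disjoint.

We finish with the shift argument from the proof of the dual Sudakov inequality \cite[Section 3.3]{LT}. The dilated sets $\frac{6u}{\alpha}\y_i+3uK^\circ$ are disjoint as well. For a symmetric set $S$ we have $\Pb(\bg\in\y+S)\ge e^{-\nrm{\y}^2/2}\Pb(\bg\in S)$. Summing over $i$ gives $k^{c_1}e^{-18u^2/\alpha^2}\Pb(\bg\in3uK^\circ)\le1$.
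\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
If $h(\rho)\le40$, take $\lceil e^{20}\rceil$ equally spaced points on a segment of length $\rho$ in $\T$. Otherwise, let $M$ be the largest cardinality of a $\rho/8$-separated subset of a set $\T\cap B(\y,2\rho)$ with $\y\in\T$. It suffices to show that $M^2\ge e^{h(\rho)}$. We use a midpoint argument in the spirit of Milman and Pajor \cite{MP}.

Let $\bu_k=\x_k-\z_k$, $k\le M_0$, with $\x_k,\z_k\in\T$, be a maximal $\rho$-separated subset of $K_{2\rho}$. Then $M_0\ge e^{h(\rho)}$. Let $P$ be a maximal $\rho/2$-separated subset of $\T$. Then $\T$ is covered by at most $|P|M$ balls of radius $\rho/8$ with centers in $\T$.

Assign each pair $(k,\bp)\in[M_0]\times P$ to one of these balls that contains $(\z_k+\bp)/2$. For fixed $k$ these midpoints are $\rho/4$-separated, so they are assigned to different balls. Hence some ball $B(\y,\rho/8)$ receives at least $M_0/M$ pairs $(k,\bp_k)$ with distinct $k$. The corresponding points
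\[
\frac{\x_k+\bp_k}{2}=\frac{\z_k+\bp_k}{2}+\frac{\bu_k}{2}
\]
lie in $\T\cap B(\y,2\rho)$ and are $\rho/4$-separated. Therefore $M_0/M\le M$.
\end{proof}

\end{document}
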